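\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Min}{\ensuremath{\mathsf{Min}}}
\newcommand{\Max}{\ensuremath{\mathsf{Max}}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\rVal}{\mathsf{rVal}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Reach}{\mathsf{Reach}}

\title{A Short Proof of Decidability for Robust Values of Weighted Timed Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Timed and hybrid models}
\keywords{Weighted timed games, Robustness, Well-quasi-orders}

\begin{document}
\maketitle

\begin{abstract}
In a weighted timed game, player \Min{} tries to reach a target as cheaply as
possible. The robust value is the cost she can guarantee when her opponent may
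perturb her delays, in the limit of small perturbations. Monmege, Parreaux and
Reynier showed that comparing this value with a threshold is decidable for
acyclic games, and for divergent games with no configuration of value $-\infty$.

We give a short, self-contained proof of both results, including the computation
of the value as a function of the perturbation. With the perturbation as one more
real variable, a game of bounded length is a formula of linear arithmetic. The
real task is then to bound the length of plays independently of the perturbation.
We do this by stretching time and applying Dickson's lemma, followed by a
pigeonhole argument on the budget of \Min.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD94} model real-time systems by means of clocks of infinite
precision. Weighted timed games (WTGs) add costs and an adversary: player \Min{}
must reach a target location and wants to pay little, while player \Max{} opposes
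her. Comparing the value of such a game with a threshold is
undecidable~\cite{BBR05}. It becomes decidable for acyclic
games~\cite{LMM02,ABM04}, and for divergent games, in which each cycle of regions
changes the cumulated weight by at least one~\cite{BCFL04,BMR23}.

An optimal strategy may need delays that no device can reproduce exactly. In the
line of work on robustness started by Puri~\cite{Puri98}, the \emph{conservative
semantics}~\cite{SBMR13} accounts for this by letting \Max{} alter each delay of
\Min{} within a margin given by a parameter $p$. The \emph{robust value} is the
limit of the resulting values as $p$ tends to $0$. The corresponding threshold
problem is again undecidable~\cite{BMS13}. Monmege, Parreaux and
Reynier~\cite{MPR24} proved it decidable for acyclic WTGs, and for divergent WTGs
with no configuration of value $-\infty$. Bertrand, Gautrin and
Parreaux~\cite{BGP26} have since settled the incomparable class of one-clock games.

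To our knowledge, the proof in~\cite{MPR24} is the only one available for acyclic
and divergent games. It has three parts. The first develops a data structure of
parametric cells, which combines~\cite{ABM04} with shrunk difference bound
matrices, and proves it closed under each operator of value iteration. The second
bounds the number of steps that \Min{} needs to reach the target. It does so by a
reduction to another semantics, the excessive one, and by an inspection of the
solution of that semantics in~\cite{BMS15}. The third bounds the number of
iterations separately in the positive and the negative components of the region
graph, and adds these bounds up.

Our contribution is a simpler proof of the same two theorems, in three steps.
\begin{enumerate}
\item We treat both the perturbation and the budget of \Min{} as real variables.
Winning within $n$ steps is then expressed by a linear formula. This settles
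acyclic games without any dedicated data structure.
\item We show that \Min{} reaches the target at least as fast when the gaps between
the fractional parts of the clocks, measured in units of $p$, become larger.
Dickson's lemma then bounds the number of steps independently of $p$. This is the
main new argument. It replaces both the reduction and the appeal to~\cite{BMS15}.
\item We let \Min{} follow a winning strategy until her budget is large enough to
go straight to the target. Until then the budget stays in a fixed interval, which
in a divergent game cannot last long. This gives one bound for the whole game.
\end{enumerate}
The only results we import are Fourier--Motzkin elimination, Dickson's lemma and
the basic property of regions. Each is stated where it is needed.

Several ideas come from earlier work. First-order theories of the reals were
applied to acyclic games in~\cite{LMM02}, and they serve in~\cite{MPR24} to test
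cells for emptiness. Backward iteration with the budget as a variable is
from~\cite{BCFL04}. Our time changes are the time isomorphisms, or timed
automorphisms, of~\cite{FHL10,CLP20}, to which we add an inequality that controls
perturbations. Proving termination from monotonicity and a well-quasi-order is the
method of~\cite{ACJT96}. Strategies that switch to reaching the target appear
in~\cite{BGHM17}.

Section~\ref{sec:games} defines the games. Section~\ref{sec:problem} presents the
problem and the result for acyclic games, which is proved in
Section~\ref{sec:formulas}. Section~\ref{sec:reach} carries out step~2.
Section~\ref{sec:divergent} carries out step~3 and proves the result for divergent
games. No proof is deferred.

\section{Weighted timed games under perturbations}\label{sec:games}

Fix a non-empty finite set $\X$ of clocks. A \emph{valuation} is a vector
$\nu\in\R_{\geq0}^{\X}$. We write $\nu+t$ for the result of adding $t$ to every
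clock, and $\nu[Y:=0]$ for the result of setting the clocks of $Y$ to zero. A
\emph{guard} is a conjunction of constraints $x\bowtie k$ with $x\in\X$, $k\in\N$
and ${\bowtie}\in\{<,\leq,=,\geq,>\}$.

\begin{definition}
A \emph{WTG} over $\X$ consists of a finite set of locations
$L=L_{\Min}\uplus L_{\Max}\uplus L_T$, a finite set $\Delta$ of transitions
$(\ell,g,Y,\ell')$, where $\ell,\ell'\in L$, $g$ is a guard and $Y\subseteq\X$,
and weights $\wt\colon L\uplus\Delta\to\Z$. The locations of $L_T$ are the
\emph{targets}. The game is \emph{acyclic} if its graph of locations and
transitions has no cycle.
\end{definition}

A \emph{configuration} is a pair $s=(\ell,\nu)$. If $\ell\notin L_T$, a
\emph{step} from $s$ is given by a transition $\delta=(\ell,g,Y,\ell')$ and a delay
$t\geq0$ with $\nu+t\models g$. It leads to $(\ell',(\nu+t)[Y:=0])$ and has weight
$t\,\wt(\ell)+\wt(\delta)$. A \emph{play} is a finite or infinite sequence of
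consecutive steps. The weight of a finite play is the sum of the weights of its
steps.

\begin{definition}
The \emph{conservative semantics} with perturbation $p\geq0$ is the following game.
\begin{itemize}
\item In $(\ell,\nu)$ with $\ell\in L_{\Max}$, \Max{} chooses a step. He must do so
if one exists.
\item In $(\ell,\nu)$ with $\ell\in L_{\Min}$, \Min{} chooses a transition
$(\ell,g,Y,\ell')$ and a \emph{window} $[t,t+2p]$, with $t\geq0$, such that
$\nu+u\models g$ for every $u$ in the window. Then \Max{} chooses the delay of the
step in this window.
\end{itemize}
The game stops in a target, or when no move is made. The payoff is the weight of
the resulting play if it ends in a target, and $+\infty$ otherwise.
\end{definition}

This is the semantics of~\cite{MPR24}, with a move of \Min{} and its perturbation
counted as one step. (There the guard is tested at the two ends of the window,
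which is equivalent by convexity.) The case $p=0$ is the usual, or \emph{exact},
semantics. Strategies may depend on the whole history. The \emph{outcomes} of a
strategy are the plays it produces against the strategies of the opponent.

\section{Deciding the robust value}\label{sec:problem}

\noindent\textbf{Values and budgets.}
Let $\rVal^p(s)$ be the infimum, over the strategies of \Min, of the supremum of
the payoffs of their outcomes from $s$, under perturbation $p$. The \emph{value} of
$s$, without qualification, is $\rVal^0(s)$.

It is convenient to work with budgets. A \emph{position} is a pair $(s,c)$ of a
configuration and a \emph{budget} $c\in\R$. A step of weight $w$ from $s$ to $s'$
leads to the position $(s',c-w)$. A strategy of \Min{} \emph{wins} from $(s,c)$ if
all its outcomes reach a target with a non-negative budget. Let $\Win^p$ be the set
of positions from which she has such a strategy, so that
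\[
  \rVal^p(s)=\inf\{c\mid (s,c)\in\Win^p\}.
\]
Every position along an outcome of a winning strategy is itself in $\Win^p$.

If $p'\leq p$, then $\Win^p\subseteq\Win^{p'}$, because \Min{} can shorten her
windows. Hence $\rVal^{p'}\leq\rVal^p$, and the \emph{robust value}
\[
  \overline{\rVal}(s)=\lim_{p\to0^+}\rVal^p(s)=\inf_{p>0}\rVal^p(s)
\]
is well defined. The \emph{robust value problem} takes a WTG, a configuration $s$
with rational clock values and $\lambda\in\mathbb{Q}\cup\{-\infty,+\infty\}$, and
asks whether $\overline{\rVal}(s)\leq\lambda$.

\smallskip
\noindent\textbf{Parametric solutions.}
A \emph{linear formula} is built from strict and non-strict affine inequalities
with rational coefficients, using Boolean connectives and quantifiers over $\R$.
Every linear formula can be effectively turned into an equivalent one without
quantifiers (see e.g.~\cite{FR75}). Indeed, Fourier--Motzkin elimination removes an
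innermost $\exists y$ by passing to disjunctive normal form and comparing, in each
disjunct, every lower bound on $y$ with every upper bound. In particular, the truth
of a closed linear formula is decidable. Moreover, a formula with one free variable
defines a computable finite union of intervals with rational or infinite ends.

\begin{definition}
A \emph{parametric solution} of a WTG consists of a rational $\eta>0$ and linear
formulas $\varphi_\ell(\nu,p,c)$, for $\ell\in L$, such that for all
$p\in(0,\eta]$, all valuations $\nu$ and all $c\in\R$, the formula
$\varphi_\ell(\nu,p,c)$ holds exactly when $((\ell,\nu),c)\in\Win^p$.
\end{definition}

\begin{lemma}\label{lem:solution}
Given a parametric solution, one can decide the robust value problem. One can also
compute $(\nu,p)\mapsto\rVal^p(\ell,\nu)$, for $p\in(0,\eta]$, and
$\nu\mapsto\overline{\rVal}(\ell,\nu)$ as piecewise affine functions.
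\end{lemma}
\begin{proof}
Let $\overline\varphi_\ell(\nu,c)$ be the formula
$\exists p\in(0,\eta]\;\varphi_\ell(\nu,p,c)$. The budgets satisfying it form an
upward closed set with infimum $\overline{\rVal}(\ell,\nu)$. So
$\overline{\rVal}(\ell,\nu)\leq\lambda$ is equivalent to
$\forall c>\lambda\;\overline\varphi_\ell(\nu,c)$, which is decidable.

Once quantifiers are eliminated, the atoms of $\varphi_\ell$ that involve $c$
compare it with finitely many affine functions of $(\nu,p)$. Fixing the order of
these functions and the truth values of the other atoms defines a polyhedron. On
each such polyhedron, $\inf\{c\mid\varphi_\ell(\nu,p,c)\}$ is one of the functions
or is $\pm\infty$. The same applies to $\overline\varphi_\ell$.
\end{proof}

The first result of Monmege, Parreaux and Reynier can now be stated as follows.

\begin{theorem}[\cite{MPR24}]\label{thm:acyclic}
For acyclic WTGs, a parametric solution is computable. Hence the robust value
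problem is decidable for this class.
\end{theorem}

\section{Linear formulas to solve games of bounded length}\label{sec:formulas}

Let $\Win^p_n$ be the set of positions from which \Min{} has a winning strategy
whose outcomes have at most $n$ steps. Thus
$\Win^p_n\subseteq\Win^p_{n+1}\subseteq\Win^p$.

\begin{lemma}\label{lem:formulas}
For every WTG, $n\in\N$ and $\ell\in L$, one can compute a linear formula
$\varphi_{n,\ell}(\nu,p,c)$ that expresses $((\ell,\nu),c)\in\Win^p_n$ for all
$p\geq0$.
\end{lemma}
\begin{proof}
For a target $\ell$, take $c\geq0$ for every $n$. For the other locations,
$\varphi_{0,\ell}$ is false. Given the formulas for $n$ and a transition
$\delta=(\ell,g_\delta,Y,\ell')$, let $\psi_\delta(u)$ abbreviate
\[
  \varphi_{n,\ell'}\bigl((\nu+u)[Y:=0],\;p,\;c-u\,\wt(\ell)-\wt(\delta)\bigr).
\]
This formula is linear because the weights are constants. With $\delta$ ranging
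over the transitions that leave $\ell$, the rules of the game give
$\varphi_{n+1,\ell}$ as
\begin{align*}
&\bigvee_\delta\ \exists t\geq0\ \forall u\in[t,t+2p]\
   \bigl(\nu+u\models g_\delta\ \wedge\ \psi_\delta(u)\bigr)
   &&\text{if }\ell\in L_{\Min},\\
&\Bigl(\bigvee_\delta\exists u\geq0\ \ \nu+u\models g_\delta\Bigr)\wedge
   \bigwedge_\delta\forall u\geq0\
   \bigl(\nu+u\models g_\delta\Rightarrow\psi_\delta(u)\bigr)
   &&\text{if }\ell\in L_{\Max}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Plays have fewer than $|L|$ steps, so $\Win^p=\Win^p_{|L|}$ for all $p$. The
formulas $\varphi_{|L|,\ell}$ form a parametric solution, with any $\eta$.
\end{proof}

As an illustration, take one clock $x$ and a location of \Min{} of weight $-1$,
whose only transition has guard $x\leq2$, has weight $0$ and leads to a target. Its
formula is $\exists t\geq0\;\forall u\in[t,t+2p]\;(x+u\leq2\wedge c+u\geq0)$, which
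reduces to $x\leq2-2p\wedge c\geq x-2+2p$. The robust value is therefore $x-2$ if
$x<2$, and $+\infty$ otherwise. In general the formulas also provide strategies,
since witnesses $\delta$ and $t$ for $\varphi_{n+1,\ell}$ form a move of \Min{}
into $\Win^p_n$.

For games with cycles, we compute these formulas until they stabilise.

\begin{lemma}\label{lem:fixpoint}
If $\Win^p_{n+1}=\Win^p_n$, then $\Win^p=\Win^p_n$.
\end{lemma}
\begin{proof}
Consider a position outside $\Win^p_n$, hence outside $\Win^p_{n+1}$. If its
location is a target, its budget is negative. Otherwise, by the formulas above,
either the game stops there or \Max{} can ensure that the next position is again
outside $\Win^p_n$. By repeating this, \Max{} prevents \Min{} from winning.
\end{proof}

To prove that they stabilise, it will suffice to consider the perturbations in
\[
  P=\{1/(2N)\mid N=1,2,\dots\},
\]
for which the length of a window divides one time unit.

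\begin{proposition}\label{prop:algorithm}
There is an algorithm that computes a parametric solution of every WTG with the
following property: for some $H\in\N$, we have $\Win^p=\Win^p_H$ for all $p\in P$.
The algorithm does not need to know $H$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:formulas}, the set $I_n=\{p>0\mid\Win^p_{n+1}=\Win^p_n\}$ is
defined by a linear formula, so it is a computable finite union of intervals.
Compute $I_0,I_1,\dots$ until some $I_n$ contains an interval $(0,\eta]$, and
return $\eta$ and the formulas $\varphi_{n,\ell}$. The output is correct by
Lemma~\ref{lem:fixpoint}. For termination, note that $P\subseteq I_H$. One of the
intervals of $I_H$ therefore contains infinitely many points of $P$, and so
contains some $(0,\eta]$.
\end{proof}

\section{Bounding the number of steps to the target}\label{sec:reach}

From now on clocks are \emph{bounded}, as in the treatment of divergent games
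in~\cite{MPR24}: there is $M\in\N$ such that every guard implies $x\leq M$ for all
clocks $x$. Every step then has delay at most $M$, and both its ends have
valuations in $[0,M]^{\X}$. Two such valuations are in the same \emph{region} if
their clocks have the same integer parts, and if the fractional parts, together
with the number $0$, are ordered in the same way, ties included. There are finitely
many regions.

Weights play no role in this section. Let $\Reach^p$ be the set of configurations
from which \Min{} can force the play to a target under perturbation $p$, and
$\Reach^p_n$ the set of those from which she can do so within $n$ steps.
Lemma~\ref{lem:fixpoint} also holds for these sets, as one sees by setting all
weights to zero. Our goal is the following bound.

\begin{proposition}\label{prop:reach}
For every WTG with bounded clocks, there is $A\in\N$ such that
$\Reach^p=\Reach^p_A$ for all $p\in P$.
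\end{proposition}

We compare different perturbations by deforming the time axis.

\begin{definition}
A \emph{time change} is an increasing bijection $h\colon\R\to\R$ with $h(0)=0$ and
$h(u+1)=h(u)+1$ for all $u$. We write $(\nu,p)\preceq(\nu',p')$ if some time change
$h$ satisfies $\nu'=h\circ\nu$ and
\begin{equation}\label{eq:stretch}
  h(u+2p)-h(u)\geq2p'\qquad\text{for all }u\in\R.
\end{equation}
\end{definition}

Composing time changes shows that $\preceq$ is transitive. A time change fixes the
integers, so guards cannot detect it, and~\eqref{eq:stretch} says that the image of
a window for $p$ has room for a window for $p'$.

\begin{lemma}\label{lem:transfer}
If $(\nu,p)\preceq(\nu',p')$ and $(\ell,\nu)\in\Reach^p_n$, then
$(\ell,\nu')\in\Reach^{p'}_n$.
\end{lemma}
\begin{proof}
Let $h$ witness $(\nu,p)\preceq(\nu',p')$. For a delay $t\geq0$, put
\[
  t'=-h(-t)\qquad\text{and}\qquad h_t(u)=h(u-t)+t'.
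\]
The map $t\mapsto t'$ is an increasing bijection of $\R_{\geq0}$. The map $h_t$ is
a time change that satisfies~\eqref{eq:stretch}, and $h_t\circ(\nu+t)=\nu'+t'$.
Since $h_t$ is increasing and fixes the integers, $\nu+t$ and $\nu'+t'$ satisfy the
same guards. Since $h_t(0)=0$, it also witnesses
\[
  \bigl((\nu+t)[Y:=0],\,p\bigr)\preceq\bigl((\nu'+t')[Y:=0],\,p'\bigr)
  \qquad\text{for all }Y\subseteq\X.
\]
Thus $(\delta,t)\mapsto(\delta,t')$ is a bijection between the steps from
$(\ell,\nu)$ and those from $(\ell,\nu')$, and corresponding steps preserve
$\preceq$.

We now use induction on $n$. The claim is clear if $n=0$ or $\ell\in L_T$, so let
$n>0$. If $\ell\in L_{\Max}$, then $(\ell,\nu)$ has a step and all its steps lead
to $\Reach^p_{n-1}$. Hence $(\ell,\nu')$ has a step and all its steps lead to
$\Reach^{p'}_{n-1}$. If $\ell\in L_{\Min}$, there are a transition $\delta$ and a
window $[t,t+2p]$ all of whose delays give steps into $\Reach^p_{n-1}$. The
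corresponding delays give steps from $(\ell,\nu')$ into $\Reach^{p'}_{n-1}$. They
form a closed interval of length $h(-t)-h(-t-2p)\geq2p'$, inside which \Min{} can
choose her window.
\end{proof}

Next we show that $\preceq$ is a well-quasi-order on $[0,M]^{\X}\times P$. We use
Dickson's lemma~\cite{Dickson13}: in every infinite sequence of vectors of $\N^r$,
some vector is componentwise at most a later one. (To see this, pass to a
non-decreasing subsequence in each coordinate in turn.)

\begin{lemma}\label{lem:wqo}
Every infinite sequence $(\nu_i,p_i)_{i\in\N}$ in $[0,M]^{\X}\times P$ has indices
$i<j$ with $(\nu_i,p_i)\preceq(\nu_j,p_j)$.
\end{lemma}
\begin{proof}
We first move each valuation onto a grid. Consider a pair $(\nu,p)$ with $2p=1/N$.
List the elements of the set
\[
  \bigl(\{0\}\cup\{\nu(x)\mid x\in\X\}\bigr)+\tfrac1N\Z
\]
in increasing order as $(\gamma_k)_{k\in\Z}$, with $\gamma_0=0$. Let $m\leq|\X|+1$
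be the number of them in $[0,1/N)$, so that $\gamma_{k+m}=\gamma_k+1/N$. Let $h$
send each $\gamma_k$ to $k/(mN)$ and be affine in between. Then
$h(u+1/N)=h(u)+1/N$ for all $u$. So $h$ and $h^{-1}$ are time changes, and they
witness
\[
  (\nu,p)\preceq(h\circ\nu,p)\preceq(\nu,p).
\]
Put $K=(|\X|+1)!$. By transitivity, we may therefore assume that all clock values
of each $\nu_i$ are multiples of $2p_i/K$.

By passing to a subsequence, we may also assume that all $\nu_i$ lie in one region.
The fractional parts of the clocks of $\nu_i$ then cut $[0,1]$ into $r$ intervals
of positive length, its \emph{gaps}, where $r$ does not depend on $i$. Measured in
units of $2p_i/K$, their lengths form a vector $d_i\in\N^r$. Dickson's lemma gives
$i<j$ with $d_i\leq d_j$. Let $h$ be the time change that maps the $k$-th gap of
$\nu_i$ affinely onto the $k$-th gap of $\nu_j$, for $k=1,\dots,r$. Since the two
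valuations are in the same region, $\nu_j=h\circ\nu_i$. Since $d_i\leq d_j$, every
slope of $h$ is at least $p_j/p_i$, and so $h(u+2p_i)-h(u)\geq2p_j$ for all $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reach}]
By Lemma~\ref{lem:fixpoint}, it is enough to find $A$ such that
$\Reach^p_{A+1}=\Reach^p_A$ for all $p\in P$. Suppose there is none. Then for every
$n$ there are $p_n\in P$ and a configuration
$(\ell_n,\nu_n)\in\Reach^{p_n}_{n+1}\setminus\Reach^{p_n}_n$. This configuration
has a step, so $\nu_n\in[0,M]^{\X}$. Applying Lemma~\ref{lem:wqo} to a subsequence
with constant location, we get $i<j$ with $\ell_i=\ell_j$ and
$(\nu_i,p_i)\preceq(\nu_j,p_j)$. Lemma~\ref{lem:transfer} then gives
$(\ell_j,\nu_j)\in\Reach^{p_j}_{i+1}\subseteq\Reach^{p_j}_j$, a contradiction.
\end{proof}

\section{Divergent games}\label{sec:divergent}

Clocks are still bounded, so we can fix an integer $W\geq1$ such that every step
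has weight in $[-W,W]$.

The \emph{region graph} has as vertices the pairs of a location and a region. We
write $Q$ for the set of vertices and view each of them as a set of configurations.
Each step \emph{follows} an edge, which joins the vertices of its two ends and
records the transition and the region in which it is fired. We use two classical
facts.
\begin{description}
\item[(R1)] Every edge leaving a vertex $q$ is followed by some step from every
configuration of $q$~\cite{AD94}.
\item[(R2)] If a vertex meets $\Reach^0$, then it is contained in $\Reach^0_{|Q|}$.
\end{description}
The second follows from the first. By (R1) and induction, each vertex is contained
in $\Reach^0_n$ or disjoint from it. So these sets are constant from $n=|Q|$ on,
and Lemma~\ref{lem:fixpoint} applies.

\begin{definition}
A cycle of the region graph, not necessarily simple, is \emph{positive} if all
plays that follow it have weight at least $1$, and \emph{negative} if they all have
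weight at most $-1$. A WTG with bounded clocks is \emph{divergent} if each cycle is
of one of these two kinds.
\end{definition}

The second result of Monmege, Parreaux and Reynier is the following.

\begin{theorem}[\cite{MPR24}]\label{thm:divergent}
For divergent WTGs in which no configuration has value $-\infty$, a parametric
solution is computable. Hence the robust value problem is decidable for this class.
\end{theorem}

Fix such a game. We start with the pigeonhole argument. It concerns arbitrary
plays, so it applies to outcomes under any perturbation.

\begin{lemma}\label{lem:pigeonhole}
Let $J\subseteq\R$ be an interval of length $m\in\N$. Every play has at most
$(m+1)|Q|$ finite prefixes with weight in $J$.
\end{lemma}
\begin{proof}
Between two prefixes that end in the same vertex, the play follows a cycle, so
their weights differ by at least $1$. Each vertex thus accounts for at most $m+1$
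such prefixes.
\end{proof}

We also need a uniform lower bound on the value, as does~\cite{MPR24}. This is a
statement about the exact semantics alone. Since there are infinitely many
configurations it requires a proof, which we include. Along the way we recover the
observation of~\cite{BMR23} that the cycles of a strongly connected component all
have the same sign.

\begin{lemma}\label{lem:lower}
There is $B\in\N$ such that $\rVal^0(s)\geq-B$ for all configurations $s$.
\end{lemma}
\begin{proof}
Throughout this proof, $p=0$. Call a vertex \emph{deep} if $\rVal^0$ is not bounded
from below on it. The set $Q$ is finite, and configurations with a clock above $M$
have value $0$ or $+\infty$. So there is $B\in\N$ with $\rVal^0\geq-B$ outside the
deep vertices. It remains to show that no vertex is deep.

Suppose otherwise. In the subgraph induced by the deep vertices, choose a strongly
connected component $S$ with no edge to another component. Then $S$ contains no
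target, and every edge that leaves $S$ ends in a vertex that is not deep.

Let $q\in S$. Since $q$ is deep, \Min{} has a winning strategy from some
configuration of $q$ with budget $-B-(|Q|+2)W$. Every outcome of this strategy
leaves $S$. Just after it first does so, the position is winning and its vertex is
not deep, so the budget is at least $-B$. Hence every outcome has a prefix that
stays in $S$ and has weight at most $-(|Q|+1)W$. This has two consequences.
\begin{enumerate}
\item \emph{From every configuration in $S$, \Min{} can force an infinite play
inside $S$.} Indeed, the prefixes above are not empty, so some edge from $q$ stays
in $S$. If $q$ belongs to \Max, all edges from $q$ stay in $S$, since by (R1) he
may begin with any of them. As $q\in S$ was arbitrary, the claim follows from (R1).

\item \emph{Every cycle in $S$ is negative.} Along one of the prefixes above, the
cumulated weight reaches a new strict minimum at least $|Q|+1$ times. Two of these
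minima occur in the same vertex, so $S$ contains a negative cycle. Suppose that $S$
also contains a positive cycle. By (R1), there is an infinite play that repeats the
positive cycle until the cumulated weight is positive, then moves to the negative
cycle and repeats it until the cumulated weight is negative, and so on. Infinitely
many of its prefixes have weight in $[-W,W]$, contrary to
Lemma~\ref{lem:pigeonhole}.
\end{enumerate}

Now fix a configuration $s$ in $S$ and $k\in\N$, and let \Min{} keep the play from
$s$ inside $S$. An infinite play in $S$ visits some vertex infinitely often, and
its weight drops by at least $1$ between visits. So the cumulated weight eventually
falls below $-k$. At that moment \Min{} switches to reaching a target within $|Q|$
steps, which (R2) allows because deep vertices meet $\Reach^0$. This shows that
$\rVal^0(s)\leq-k+|Q|W$ for all $k$. So $s$ has value $-\infty$, contrary to the
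hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divergent}]
Take $A$ from Proposition~\ref{prop:reach} and $B$ from Lemma~\ref{lem:lower}, and
put
\[
  H=(AW+B+1)\,|Q|+A .
\]
By Proposition~\ref{prop:algorithm} and Lemma~\ref{lem:solution}, it suffices to
show that $\Win^p\subseteq\Win^p_H$ for all $p\in P$.

Let $p\in P$, and let $\chi$ be a winning strategy from a position of $\Win^p$.
Every position $(s,c)$ along an outcome of $\chi$ is in $\Win^p$, and therefore
satisfies
\[
  s\in\Reach^p=\Reach^p_A
  \qquad\text{and}\qquad
  c\geq\rVal^p(s)\geq\rVal^0(s)\geq-B .
\]
Let \Min{} follow $\chi$ as long as her budget is below $AW$. As soon as it is at
least $AW$, she switches for good to a strategy that reaches a target within $A$
steps. These steps cost at most $AW$, so the new strategy still wins. Every step
taken before the switch starts with a budget in $[-B,AW)$, that is, with a
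cumulated weight in a fixed interval of length $AW+B$. By
Lemma~\ref{lem:pigeonhole}, there are at most $(AW+B+1)|Q|$ such steps. Hence every
outcome has at most $H$ steps.
\end{proof}

\section{Conclusion}

The robust values of acyclic games, and of divergent games with no configuration of
value $-\infty$, are obtained by iterating a linear formula until it stabilises for
all small perturbations. Regions, time changes and the constants $A$, $B$ and $H$
occur only in the proof of termination.

The argument does not address complexity, which~\cite{MPR24} also leaves open for
these two theorems. In particular, our use of Dickson's lemma gives no explicit
bound on $A$. We neither use nor reprove the separate result of~\cite{MPR24} that
existential robust reachability is $\mathsf{EXPTIME}$-complete. The hypothesis on
the value $-\infty$ enters only through Lemma~\ref{lem:lower}, so an extension to
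all divergent games could keep Sections~\ref{sec:formulas} and~\ref{sec:reach}
unchanged.

\end{document}
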